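# Graph Motif and the max leaf number: a short proof by mirroring

Claude

*Autonomous unpublished manuscript*

## Abstract

Bonnet and Sikora proved that Graph Motif is W[1]-hard parameterized by the max leaf number plus the number of colours, even on subdivided stars. We give a short proof directly from Clique. It uses a single gadget: a word and its mirror image, written on two legs. We also give a short proof of their complementary upper bounds, and improve membership in W[P] to membership in W[1].

## 1. Introduction

An instance of **Graph Motif** is a vertex-coloured graph $G$ together with a multiset $M$ of colours, the *motif*. A *solution* is a nonempty vertex set $R$ such that $G[R]$ is connected and the multiset of colours of $R$ equals $M$.

The *max leaf number* $\mathrm{ml}(G)$ of a connected graph $G$ is the largest number of leaves in a spanning tree of $G$. A *spider*, or subdivided star, is a tree consisting of a centre with paths attached to it, called its *legs*.

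### Previous results

Fellows, Fertin, Hermelin and Vialette [6] proved that Graph Motif is W[1]-hard on trees when parameterized by the number of colours. The headline theorem of Bonnet and Sikora [2] strengthens this.

**Theorem 1 (Bonnet and Sikora).** *Graph Motif is W[1]-hard parameterized by the max leaf number plus the number of colours, even on spiders.*

Their construction also gives a reduction from Partitioned Subgraph Isomorphism with linear growth of the parameter. On the positive side, they show that Graph Motif parameterized by $\ell=\mathrm{ml}(G)$ is in W[P], and is solvable in time $16^{\ell}N^{10\ell+O(1)}$ on $N$-vertex graphs. I know of no proof of Theorem 1 other than theirs.

### What is new

**A simpler proof of Theorem 1 (Section 2).** In [2], a choice is made by stopping somewhere along a leg. The solution then also contains everything before the stopping point, and much of the construction compensates for this:

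- Edges are flattened into single integers, which are complemented, sorted and replaced by consecutive differences, so that prefix sums telescope.
- A global balance between "begin" and "end" colours excludes illegal stopping points.
- An extra leg absorbs the varying number of those two colours.

We make a choice by *leaving something out*. If two legs spell a word and its reversal, a solution takes a prefix and a suffix of that word. The gap between them can be any one item of a list, regardless of what the other items are. None of the three devices above is then needed. The price is a constant factor in the numbers of legs and colours, which affects none of the statements above. The only outside fact used is that Clique is W[1]-hard [5].

**Simpler and stronger upper bounds (Section 3).** The upper bounds in [2] rest on a theorem of Kleitman and West and a structural lemma derived from it. We use neither, and obtain the following.

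**Theorem 2.** *Graph Motif parameterized by $\ell=\mathrm{ml}(G)$*

*(a) is solvable in time $N^{\ell+O(1)}$ and belongs to W[P];*

*(b) in fact belongs to W[1], and is therefore W[1]-complete.*

To my knowledge, the running time in (a) and statement (b) are new.

### Notation

Let $[n]=\{1,\dots,n\}$. Letters and colours are the same thing, and multisets are identified with their vectors of multiplicities. For a word or a set of coloured vertices $x$, let $\pi(x)$ be the vector counting the occurrences of each letter in $x$. Products and powers of words denote concatenation.

## 2. Proof of Theorem 1

Let $L_1,\dots,L_m$, with $m\ge 1$, be lists of words over an alphabet $\Sigma$, and let $t$ be a word over $\Sigma$. All words are written out in full. A *selection* is a choice of words $u_1\in L_1,\dots,u_m\in L_m$ whose concatenation is an anagram of $t$, that is,
$$\pi(u_1)+\dots+\pi(u_m)=\pi(t).$$

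**Mirror Lemma.** *In polynomial time one can construct an instance of Graph Motif that has a solution if and only if a selection exists. Its graph is a spider with at most $2m$ leaves, and it uses at most $|\Sigma|+m+2$ colours.*

*Proof.* Take new letters $o$ (centre), $z$ (separator) and $b_1,\dots,b_m$ (brackets). Write out each list, in any order, as one word:
$$w_i=\prod_{u\in L_i}\big(b_i\,u\,b_i\,z\big).$$
The centre of the spider has colour $o$. For each $i$, attach two legs that, read away from the centre, spell $w_i$ and the reversal of $w_i$. The motif is
$$M=\pi(o)+\sum_{i}\big(\pi(w_i)-2\pi(b_i)\big)-\pi(t).$$

Every solution contains the centre, which is the only vertex of colour $o$. A connected set containing the centre is given by an initial part of each leg. Equivalently, it is given by a prefix $p_i$ and a suffix $s_i$ of each $w_i$, which may be empty or may overlap in $w_i$. By the definition of $M$, this set is a solution exactly when
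$$\sum_i\big(\pi(w_i)-\pi(p_i)-\pi(s_i)\big)=\pi(t)+2\sum_i\pi(b_i).\tag{1}$$

Given a selection $u_1,\dots,u_m$, write $w_i=p_i\,(b_iu_ib_i)\,s_i$. Then (1) holds.

Conversely, suppose (1) holds. The letter $b_i$ occurs in no $w_j$ with $j\neq i$, so $p_i$ and $s_i$ together contain two fewer copies of $b_i$ than $w_i$ does. Hence they do not cover $w_i$, and $w_i=p_if_is_i$ for a word $f_i$ containing exactly two copies of $b_i$.

The left side of (1) is now $\sum_i\pi(f_i)$. The right side contains no $z$, so no $f_i$ contains $z$. Therefore $f_i$ lies within a single piece $b_iu_ib_i$ with $u_i\in L_i$. Since it contains both brackets, it is the whole piece. Cancelling the brackets in (1) gives $\sum_i\pi(u_i)=\pi(t)$, so the $u_i$ form a selection.

Finally, if a selection exists, then $M$ counts the colours of an actual vertex set. So if the formula for $M$ has a negative entry, there is no selection, and we output a trivial no-instance instead. ∎

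For example, let the list be $(x,\ yy,\ xy)$, with bracket $b$. The word $yy$ is selected as follows:
$$w=\underbrace{b\,x\,b\,z}_{\text{taken on the first leg}}\ \ \underbrace{b\,y\,y\,b}_{\text{left out}}\ \ \underbrace{z\,b\,x\,y\,b\,z}_{\text{taken on the mirrored leg}}.$$

It remains to express Clique as a selection problem. We choose vertices and edges, and check their agreement by complementary counts. This is the standard edge-representation scheme [7], which also underlies [2].

*Proof of Theorem 1.* Let $H$ be a simple graph on $[n]$, and let $2\le k\le n$. Use a letter $a_{ij}$ for each ordered pair of distinct $i,j\in[k]$. The lists and the target are
$$
\begin{aligned}
V_i&=\Big\{\ \prod_{j\ne i}a_{ij}^{\,x}\ :\ x\in[n]\ \Big\} &&(1\le i\le k),\\
E_{ij}&=\Big\{\ a_{ij}^{\,n-y}\,a_{ji}^{\,n-y'}\ :\ (y,y')\in[n]^2,\ yy'\in E(H)\ \Big\} &&(1\le i<j\le k),\\
t&=\prod_{i\ne j}a_{ij}^{\,n}.
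\end{aligned}
$$

Suppose we choose the word of vertex $x_i$ from each $V_i$. Fix $i<j$, and suppose we choose the word of $(y,y')$ from $E_{ij}$. Over all chosen words, $a_{ij}$ then occurs $x_i+n-y$ times and $a_{ji}$ occurs $x_j+n-y'$ times. Both counts equal $n$ exactly when $(y,y')=(x_i,x_j)$.

Hence a selection exists if and only if there are pairwise adjacent vertices $x_1,\dots,x_k$. As $H$ has no loops, this says that $H$ has a $k$-clique.

There are $m=k+\binom k2$ lists, of total length $O(k^2n^3)$, over $k(k-1)$ letters. The Mirror Lemma produces in polynomial time an equivalent instance of Graph Motif on a spider with $O(k^2)$ leaves and colours. The max leaf number of a tree is its number of leaves, so this is a parameterized reduction from Clique. ∎

### The version with a linear parameter

In Partitioned Subgraph Isomorphism we are given a pattern graph $P$ on $[k]$, a graph $H$ on $[n]$, and a partition $X_1,\dots,X_k$ of $[n]$. We seek vertices $x_i\in X_i$ such that $x_ix_j\in E(H)$ for all $ij\in E(P)$.

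**Corollary.** *Partitioned Subgraph Isomorphism reduces in polynomial time to Graph Motif on spiders with $O(|V(P)|+|E(P)|)$ leaves and colours.*

*Proof.* In the construction above, keep the letters $a_{ij},a_{ji}$ and the list $E_{ij}$ only for $ij\in E(P)$, and restrict $V_i$ to $x\in X_i$. The same two counts show that a selection exists exactly when the required vertices do. There are $|V(P)|+|E(P)|$ lists and $2|E(P)|$ letters. Apply the Mirror Lemma. ∎

Bonnet and Sikora combine such a reduction with a theorem of Marx [10] to obtain a running-time lower bound under the Exponential Time Hypothesis. That implication follows from the corollary in the same way. Since refutations of the hypothesis have recently been announced (see [3]), we state only the unconditional reduction.

## 3. Proof of Theorem 2

We assume that $G$ is connected, since components can be treated separately, and that $N\ge2$ and $|M|\le N$. As usual, the parameter $\ell=\mathrm{ml}(G)$ is supplied with the input. It can also be computed in fixed-parameter time [9].

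For a vertex set $R$, let $\partial R$ be the set of vertices outside $R$ that have a neighbour in $R$. The following elementary fact is known; see, for example, Simon [11].

**Observation.** *If $R$ is nonempty and $G[R]$ is connected, then $|\partial R|\le\ell$.*

*Proof.* Take a spanning tree of $G[R]$ and attach each vertex of $\partial R$ to a neighbour in $R$. This tree has at least $|\partial R|$ leaves. Extend it to a spanning tree of $G$ by adding one pendant vertex at a time. Each step creates a leaf and destroys at most one. ∎

*Proof of (a).* Any solution $R$ is a component of $G-\partial R$. So it suffices to guess a set $X$ of at most $\ell$ vertices and test whether some component of $G-X$ has colour multiset $M$. This takes polynomial time and $O(\ell\log N)$ nondeterministic bits, which places the problem in W[P]. Trying every $X$ takes time $N^{\ell+O(1)}$. ∎

For (b) we use the machine characterization of W[1] by Chen, Flum and Grohe [4]; see also [8, Chapter 6]. The model is a unit-cost random access machine with addition, truncated subtraction, halving, and an instruction that guesses a number no larger than a stored bound.

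> A problem with parameter $\ell$ is in W[1] if there are computable functions $f,h$, a polynomial $p$ and a program deciding the problem with the following properties. On every run on an input $I$, the number of steps, the register addresses and the stored numbers are at most $f(\ell)\,p(|I|)$, and all guesses occur among the last $h(\ell)$ steps.

The number of colours is not bounded in terms of $\ell$, so the program cannot check the colours one at a time after guessing. We avoid this with the squaring trick used by Abboud, Lewi and Williams [1].

*Proof of (b).* Root any spanning tree of $G$. At each vertex that has children, keep the edge to exactly one child. The kept edges partition $V(G)$ into at most $\ell$ paths, since each path ends at a leaf. Call the vertex set of a nonempty subpath of one of these paths a *segment*. There are at most $N^2$ segments.

Let $R$ be a solution. By the Observation, deleting $\partial R$ cuts the paths into at most $2\ell$ segments. Each lies inside $R$ or is disjoint from it, because $R$ is a component of $G-\partial R$. Thus $R$ is a disjoint union of at most $2\ell$ segments.

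Consequently, a solution exists if and only if there are segments $S_1,\dots,S_r$, with $1\le r\le2\ell$, such that:

1. the segments are pairwise disjoint;
2. the graph on $[r]$ that joins $i$ and $j$ when $G$ has an edge between $S_i$ and $S_j$ is connected;
3. $\sum_i\pi(S_i)=M$.

Condition 3 says that $\big\|\sum_i\pi(S_i)-M\big\|^2=0$. Expanding the square, it is equivalent to
$$\sum_{i,j\in[r]}\pi(S_i)\cdot\pi(S_j)\;+\;M\cdot M\;=\;2\sum_{i\in[r]}\pi(S_i)\cdot M.\tag{2}$$

In deterministic polynomial time, compute $M\cdot M$ and, for every segment $S$, the number $\pi(S)\cdot M$. For every pair of segments $S,S'$, tabulate $\pi(S)\cdot\pi(S')$, whether they are disjoint, and whether an edge joins them. Store the starting address of each table row, so that a lookup takes constant time. All numbers involved are polynomially bounded.

Now guess $r$ and the indices of $S_1,\dots,S_r$. Conditions 1 and 2 and equation (2) can be checked from the tables in $\ell^{O(1)}$ steps. Hence the problem is in W[1], and by Theorem 1 it is W[1]-complete. ∎

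## References

[1] A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. *ESA 2014*. arXiv:1311.3054.

[2] É. Bonnet, F. Sikora. The Graph Motif problem parameterized by the structure of the input graph. *Discrete Applied Mathematics* 231 (2017). Extended abstract in *IPEC 2015*, LIPIcs 43, 319–330. arXiv:1503.05110.

[3] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

[4] Y. Chen, J. Flum, M. Grohe. Machine-based methods in parameterized complexity theory. *Theoretical Computer Science* 339 (2005).

[5] R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoretical Computer Science* 141 (1995).

[6] M. R. Fellows, G. Fertin, D. Hermelin, S. Vialette. Upper and lower bounds for finding connected motifs in vertex-colored graphs. *Journal of Computer and System Sciences* 77 (2011).

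[7] M. R. Fellows, D. Hermelin, F. Rosamond, S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theoretical Computer Science* 410 (2009).

[8] J. Flum, M. Grohe. *Parameterized Complexity Theory*. Springer, 2006.

[9] J. Kneis, A. Langer, P. Rossmanith. A new algorithm for finding trees with many leaves. *Algorithmica* 61 (2011).

[10] D. Marx. Can you beat treewidth? *Theory of Computing* 6 (2010).

[11] H. U. Simon. RTD-conjecture and concept classes induced by graphs. arXiv:2502.09453, 2025.
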